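\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,slashed,cite}
\allowdisplaybreaks
\newcommand{\ep}{\varepsilon}
\newcommand{\N}{\nonumber}
\newcommand{\Li}{\mathrm{Li}}
\newcommand{\NS}{{\sf NS}}
\newcommand{\TR}{{\sf TR}}
\newcommand{\PS}{{\sf PS}}
\newcommand{\bxi}{\bar\xi}
\newcommand{\ba}{\bar a}
\newcommand{\fp}[1]{\left\langle #1\right\rangle}

\title{4-Loop and All-Order Results on the Heavy Flavor\\
Operator Matrix Elements in Deep-Inelastic Scattering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The massive operator matrix elements of deep-inelastic scattering are
presently known to three loops. We calculate the contributions of
$O(\alpha_s^L C_F T_F^{L-1})$ to the matrix elements with an incoming quark,
$A_{qq,Q}^\NS$, $A_{qq,Q}^\TR$, $A_{gq,Q}$, $A_{qq,Q}^\PS$ and $A_{Qq}^\PS$,
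at every loop order $L$ and for general values of the Mellin variable $N$.
The results are renormalized, contain all powers of the number $n_f$ of light
flavors, and hold for any number of heavy quarks with arbitrary masses. For a
single heavy quark the 4-loop terms are given explicitly in terms of harmonic
sums, $\zeta$-values and one integral over trilogarithms.
\end{abstract}

For $Q^2\gg m^2$, with $m$ the mass of a heavy quark, the heavy flavor Wilson
coefficients of deep-inelastic scattering factorize into massless Wilson
coefficients and massive operator matrix elements (OMEs) \cite{Buza1}. The
same OMEs match the parton densities in the variable flavor number scheme
\cite{Buza2}. Their renormalization at three loops and a series of moments
were obtained in \cite{BBK}. Among the first 3-loop results at general $N$
were the terms of $O(n_fT_F^2)$ \cite{nf1,nf2} and the ladder, Benz and
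two-fermion-line integrals reported in \cite{source}. The 3-loop calculation
has since been completed, both for one mass \cite{Agq,ANS,APS,Agluon} and for
two masses \cite{twomass}; see \cite{survey} for recent surveys. To our
knowledge, no constant term of a 4-loop massive OME has been calculated at
general $N$.

In this paper we determine one complete color structure to all orders. It
consists of the $L$-loop diagrams with an incoming quark and $L-1$ closed
quark loops, each of which may be light or heavy. We treat the non-singlet
($\NS$), transversity ($\TR$), gluonic and pure-singlet ($\PS$) operators.
The all-order result is given in Eqs.~(\ref{R1})--(\ref{R4}), and its 4-loop
single-mass terms in Eqs.~(\ref{F1})--(\ref{F3}). These are not the full
4-loop OMEs: the other color factors, incoming gluons and the polarized
singlet case are not considered.

We proceed in four steps:
\begin{enumerate}
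\item The diagrams are reduced to one integral over the gluon virtuality.
\item The kernels of this integral are calculated in $D$ dimensions at
general $N$.
\item The operators are renormalized and matched to all orders.
\item The remaining finite integrals are evaluated through four loops.
\end{enumerate}
The summation of massless bubble chains in the $\overline{\rm MS}$ scheme
goes back to \cite{PMP}. Its formulation as an integral over a running
coupling, also with massive bubbles, is due to \cite{BBB}, and it was applied
to the matching of heavy-light currents in \cite{BG}. The anomalous
dimensions of the present color structure are known to all orders
\cite{Gracey,Davies}. Mellin transforms of vacuum polarization insertions
have been used for the muon $g-2$ \cite{AGR}. What is added here is the
finite flavor matching of the twist-2 operators, including their singlet
mixing and all heavy-quark bubbles.

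We work in $D=4-2\ep$ dimensions with $n_f$ massless quarks and $n_h$ quarks
of masses $m_h$. The $\overline{\rm MS}$ coupling $\alpha_s(\mu^2)/(4\pi)$ is
called $a$ in the theory with $n=n_f+n_h$ flavors and $\ba$ in the theory
with $n_f$ flavors. The OMEs relate the renormalized operators of the two
theories, $O_i^{(n)}=\sum_jA_{ij}O_j^{(n_f)}$, and we write
$A=\sum_La^LA^{(L)}$. As in \cite{BBK}, $A_{qq,Q}^\PS$ is summed over the
light flavors. In the singlet sector $N\geq2$ is even. We set $\mu=1$ in
intermediate steps and abbreviate
\begin{equation}
b=\frac43T_F,\qquad \eta=N^2+N+2,\qquad
\rho=\frac{3\eta}{N(N+1)(N+2)},\qquad \bxi=1-\xi,\qquad w=\xi\bxi~.
\end{equation}

Let us begin with the diagrams. Shrinking each of the $L-1$ quark loops to a
point leaves a one-loop graph. Any part without external legs which is
attached by a single gluon vanishes by color conservation. All quark loops
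are therefore two-point insertions into one gluon line, and at most one of
them carries the operator. Let $k$ be the gluon momentum and $t=-k^2$. The
insertions without an operator turn the bare coupling $\hat a$ into
\begin{align}
\alpha(t)&=\Big[\frac1{\hat a}+n_f\Pi_0(t)+\sum_h\Pi_{m_h}(t)\Big]^{-1},
\qquad \frac1{\hat a}=\frac1a-\frac{nb}{\ep},\label{alpha}\\
\Pi_m(t)&=6b\,e^{\gamma_E\ep}\,\Gamma(\ep)\int_0^1d\xi\,w\,M^{-2\ep},
\qquad M^2=m^2+wt~.
\end{align}
In particular $\Pi_0=bv/\ep$, with $v=h_\ep t^{-\ep}$ and
$h_\ep=6e^{\gamma_E\ep}\Gamma(1+\ep)B(2-\ep,2-\ep)=1+\frac53\ep+O(\ep^2)$.
The $k_\mu k_\nu$ part of the propagator cancels by gauge invariance.

The external quark has momentum $p$, and the operators are contracted with a
vector $\Delta$, where $p^2=\Delta^2=0$ and $\Delta\cdot p=1$. We put $q=p-k$
and $z=\Delta\cdot k$. Each diagram is a homogeneous polynomial in $p$ and may
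be obtained by Taylor expansion in $p$. The angular average of
$z^j(2p\cdot k)^i$ is $\delta_{ij}(k^2)^jj!/(2-\ep)_j$. Writing this ratio as
a Beta integral one finds, for any function $\chi$,
\begin{equation}
e^{\gamma_E\ep}\!\int\!\frac{d^Dk}{i\pi^{D/2}}\,\chi(t)
\left\{\frac{z^j}{k^2q^2},\,\frac{z^j}{q^4}\right\}
=C_\ep\int_0^\infty\!\frac{dt}{t^{1+\ep}}\,\chi(t)\;\{1,\,j+1\}
\int_0^1\!dz\,\frac{z^j}{(1-z)^{\ep}},
\label{ang}
\end{equation}
with $C_\ep=e^{\gamma_E\ep}/\Gamma(1-\ep)$. We refer to the factor which
multiplies $C_FC_\ep\int dt\,t^{-1-\ep}\chi(t)$ as the kernel of a diagram.

The second step is the calculation of the kernels. For the non-singlet
operator, the ladder diagram and the two diagrams with a gluon attached to
the operator have the integrands
\begin{equation}
2(1-\ep)(1-z)^{N-1}\left[\frac{z}{k^2q^2}+\frac{1-z}{q^4}\right]
\qquad\text{and}\qquad
-\frac{4}{k^2q^2}\sum_{j=1}^{N-1}(1-z)^j~.
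\end{equation}
The diagram with both ends of the gluon on the operator is proportional to
$\Delta^2=0$. The wave function contribution does not depend on $N$ and is
fixed by current conservation at $N=1$. Eq.~(\ref{ang}) gives
\begin{equation}
K_\NS=\frac{2(1-\ep)^2}{(N-\ep)(N+1-\ep)}-\frac{2(1-\ep)}{2-\ep}
-4\sum_{j=2}^N\frac1{j-\ep}~.
\label{KNS}
\end{equation}
For transversity only the ladder diagram changes. Let $\Gamma$ be the Dirac
matrix of the operator and $q_\perp$ the part of $q$ orthogonal to $p$ and
$\Delta$. Between on-shell spinors, the azimuthal average of
$\slashed q\Gamma\slashed q$ is $-q_\perp^2\Gamma$ in the vector case and
$-\ep q_\perp^2\Gamma/(1-\ep)$ in the tensor case. The contraction with
$\gamma^\mu\ldots\gamma_\mu$ gives $-2(1-\ep)$ and $-2\ep$, respectively.
Hence $K_\TR$ follows from (\ref{KNS}) by replacing $(1-\ep)^2$ by $\ep^2$ in
the first term. With $K_j=\sum_lK_{j,l}\ep^l$ and the harmonic sums
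$S_{\vec a}\equiv S_{\vec a}(N)$ \cite{HSUM}, the expansion coefficients are
\begin{align}
K_{\NS,l}&=-4S_{l+1}+4+2^{-l}+\frac{2(N-1)^2}{N^{l+1}}
-\frac{2N^2}{(N+1)^{l+1}},\label{KNSl}\\
K_{\TR,l}&=-4S_{l+1}+4+2^{-l}+2N^{1-l}-2(N+1)^{1-l}.\label{KTRl}
\end{align}

In the singlet sector the operator acts as a transverse two-gluon vertex,
\begin{equation}
2z^N\left[-f_\perp\,g^\perp_{\mu\nu}
+f_\parallel\,e^\parallel_\mu e^\parallel_\nu\right],\qquad
e^\parallel=\frac{k+t\Delta/z}{\sqrt t},
\label{vertex}
\end{equation}
where $g^\perp$ projects onto the space orthogonal to $k$ and $\Delta$. For
the gluon operator $f_\perp=1$ and $f_\parallel=0$. The quark line supplies
$W^{\mu\nu}=p^\mu q^\nu+p^\nu q^\mu-g^{\mu\nu}p\cdot q$ and the factor
$-1/(k^4q^2)$. Up to terms proportional to $q^2$, whose angular average
vanishes for $N\geq2$, one has
\[
W^{\mu\nu}g^\perp_{\mu\nu}=k^2\left[1-\ep+\frac{2(1-z)}{z^2}\right],\qquad
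W^{\mu\nu}e^\parallel_\mu e^\parallel_\nu=-k^2\,\frac{2(1-z)}{z^2}~.
\]
The kernel is thus $K_gf_\perp+K_\parallel f_\parallel$, with
\begin{equation}
K_g=\frac{2\,\Gamma(2-\ep)\Gamma(N-1)}{\Gamma(N+2-\ep)}\,(\eta-2\ep),\qquad
K_\parallel=\frac{4\,\Gamma(2-\ep)\Gamma(N-1)}{\Gamma(N+1-\ep)}~.
\end{equation}

For an operator on a quark loop of mass $m$, we extract $f_\perp$ and
$f_\parallel$ by contracting (\ref{vertex}) with a transverse vector $e$,
$e^2=-1$, and with $\Delta$. Both are orthogonal to $\Delta$, so only the
triangle diagram contributes. With the loop momentum $l$, $D_1=l^2-m^2$ and
$D_2=(l-k)^2-m^2$, one quarter of its trace is
\[
\Delta\cdot l\,\left[4(e\cdot l)^2+D_2+t\right]+zD_1
\qquad\text{and}\qquad 4(\Delta\cdot l)^2\,\Delta\cdot(l-k),
\]
respectively. It is multiplied by $(\Delta\cdot l)^{N-1}/(D_1^2D_2)$. One
Feynman parameter suffices, and omitting a factor $\hat a$ we obtain
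\begin{align}
f_\perp&=3b\,e^{\gamma_E\ep}\Gamma(\ep)\int_0^1d\xi\,\xi^{N-1}M^{-2\ep}
\left[1-2w-\ep\frac{wt}{M^2}\right],\N\\
f_\parallel&=12b\,e^{\gamma_E\ep}\Gamma(1+\ep)\int_0^1d\xi\,\xi^{N-1}
M^{-2\ep}\,\frac{w^2t}{M^2}~.
\label{ff}
\end{align}
For $m=0$ these are Beta functions, and
$K_gf_\perp+K_\parallel f_\parallel=K_\PS\,\Pi_0$ with
\begin{equation}
K_\PS=\frac{\Gamma(4-2\ep)\Gamma(N-1)}{\Gamma(N+3-2\ep)}\;
\frac{\eta^2-2\ep(2N^3+N^2+3N+6)+4\ep^2(N^2-N+2)}{(N-\ep)(N+1-\ep)}~.
\label{KPS}
\end{equation}
Note that $K_{\PS,0}=\rho K_{g,0}$. The coefficients $K_{g,l}$ and
$K_{\PS,l}$ follow in terms of harmonic sums from
$\Gamma(1-s)\Gamma(j+1)/\Gamma(j+1-s)=\sum_ls^lS_{\{1\}_l}(j)$, used with
$(s,j)=(\ep,N+1)$ and $(2\ep,N+2)$. Here $\{1\}_l$ denotes $l$ indices equal
to one.

We now turn to the renormalization. We count $aT_F$ as $O(1)$ and expand in
$aC_F$ and $aC_A$. First-order corrections to the coupling and to the masses
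multiply terms which already contain $C_F$. They do not contribute, and no
mass scheme has to be specified. At zeroth order the only divergent operator
insertion is $f_\perp$, with the pole $b\rho/\ep$. In terms of the bare
operators $\hat O$, the renormalized operators of the gluon and of a flavor
$f$ are at this order
\begin{equation}
O_g=\frac{\hat a}{a}\,\hat O_g,\qquad
O_f=\hat O_f-\frac{b\rho}{\ep}\,\hat a\,\hat O_g~.
\end{equation}
Of the first-order counterterms, only those multiplying a quark operator
enter a quark matrix element. We call them $z_i(a)$; they are pure poles at
each order in $a$. The matrix elements are then
\begin{gather}
{\cal M}_i=\delta_i+z_i(a)+C_FC_\ep\int_0^\infty\frac{dt}{t^{1+\ep}}R_i(t),
\label{Mi}\\
R_{\NS,\TR}=K_{\NS,\TR}\,\alpha,\qquad R_g=K_g\frac{\alpha^2}{a},\qquad
R_f=\alpha^2\left[K_g\Big(f_\perp-\frac{b\rho}{\ep}\Big)
+K_\parallel f_\parallel\right],\N
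\end{gather}
where $\delta_i=1$ for $i=\NS,\TR$ and $\delta_i=0$ for the gluonic and
pure-singlet terms. All $R_i$ are regular at $\ep=0$ for fixed $t$.

For $t\to\infty$, $R_i$ tends to its form $R_i^{(n)}(a)$ in the theory with
$n$ massless flavors. For $t\to0$ one reads off from (\ref{alpha}) and
(\ref{ff}) that $R_i\to\sum_jA^{(0)}_{ij}R_j^{(n_f)}(\ba)$, where
\begin{equation}
\frac1\ba=\frac1a+\sum_h\Big[\Pi_{m_h}(0)-\frac b\ep\Big],\qquad
A^{(0)}_{gg}=\frac\ba a,\qquad
A^{(0)}_{Q_hg}=\ba\Big[f_\perp(0)-\frac{b\rho}{\ep}\Big],
\end{equation}
and $A^{(0)}$ is the identity on the light quark operators. The $A^{(0)}_{ij}$
are the OMEs at zeroth order in $C_F$ and $C_A$. At each order in $a$ and for
small $|\ep|$, the corrections to both limits are suppressed by a power of
$t$. In the $n_f$-flavor theory the integral in (\ref{Mi}) is scaleless, so
that only $\delta_j+\bar z_j(\ba)$ remains. The matching condition becomes
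$A_{iq}={\cal M}_i-\sum_jA^{(0)}_{ij}\bar z_j(\ba)$.

We split the integral at the point $T=h_\ep^{1/\ep}$, where $v=1$, and
subtract the limiting form on either side. The subtracted integrals converge
at $\ep=0$, where $T=\mu^2e^{5/3}$. To denote them, let
$\ell=\ln(t/\mu^2)-5/3$. If a function $f$ tends to the polynomials $f_0(\ell)$
for $t\to0$ and $f_\infty(\ell)$ for $t\to\infty$, we define
\begin{equation}
\fp f=\int_{-\infty}^0d\ell\,(f-f_0)+\int_0^\infty d\ell\,(f-f_\infty)~.
\label{fp}
\end{equation}
This is applied order by order in $a$. Since $\int_0^T=-\int_T^\infty$ for a
scaleless integrand, we have, up to $O(\ep)$,
\begin{equation}
A_{iq}=\delta_i+C_F\fp{R_i}+\big[C_FU_i(a,n)+z_i(a)\big]
-\sum_jA^{(0)}_{ij}\big[C_FU_j(\ba,n_f)+\bar z_j(\ba)\big],
\label{match}
\end{equation}
with $U_i(a,n)=C_\ep\int_T^\infty dt\,t^{-1-\ep}R_i^{(n)}(a)$.

The $U_i$ are elementary integrals over $v\in[0,1]$. Indeed,
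$dt\,t^{-1-\ep}=-dv/(\ep h_\ep)$, and in the massless theory
$\alpha=a/[1-(1-v)x/\ep]$ with $x=nba$. We introduce
\begin{align}
F_j(\ep)&=\omega(\ep)K_j(\ep)=\sum_lF_{j,l}\,\ep^l,\\
\omega(\ep)&=\frac{C_\ep}{h_\ep}
=\frac{\Gamma(4-2\ep)}{6\,\Gamma(1+\ep)\Gamma(1-\ep)\Gamma^2(2-\ep)}\N\\
&=1-\frac53\ep-\frac13\ep^2+\Big(2\zeta_3-\frac13\Big)\ep^3
+\Big(3\zeta_4-\frac{10}3\zeta_3-\frac13\Big)\ep^4+\ldots\N
\end{align}
and find
\begin{gather}
U_{\NS,\TR}=-\frac ax\,F_{\NS,\TR}(\ep)\ln\Big(1-\frac x\ep\Big),\qquad
U_g=\frac{a\,F_g(\ep)}{\ep-x},\N\\
U_f=-a^2b\left\{\frac{F_\PS(\ep)}{x^2}
\Big[\ln\Big(1-\frac x\ep\Big)+\frac x\ep\Big]
+\frac{\rho\,F_g(\ep)}{\ep(\ep-x)}\right\}.
\end{gather}
These expressions are to be expanded in $x$ first. Their poles are the overall
ultraviolet poles, which the $z_i$ remove by definition. Each square bracket
in (\ref{match}) is therefore finite and tends to $C_F$ times the
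coefficient of $\ep^0$ in $U_i$. These coefficients are
\begin{gather}
E_{\NS,\TR}(a,n)=a\sum_{l\geq1}\frac{F_{\NS,\TR,l}}{l}\,x^{l-1},\qquad
E_g(a,n)=a\sum_{l\geq1}F_{g,l}\,x^{l-1},\N\\
E_\PS(a,n)=a^2b\sum_{l\geq2}X_l\,x^{l-2},\qquad
X_l=\frac{F_{\PS,l}}{l}-\rho F_{g,l}~.
\label{E}
\end{gather}

It remains to set $\ep=0$ in $R_i$. With ${\cal L}_h=\ln(\mu^2/m_h^2)$ one has
$1/\ba=1/a+b\sum_h{\cal L}_h$ and
\begin{equation}
\frac1{\alpha(t)}=\frac1\ba-b\Big[n_f\,\ell
+\sum_h\varpi\Big(\frac t{m_h^2}\Big)\Big],\qquad
\varpi(\tau)=6\int_0^1d\xi\,w\ln(1+w\tau)~.
\end{equation}
For a light flavor $R_f=b\alpha^2(\sigma-\rho K_{g,0}\ell)$, where
$\sigma=K_{\PS,1}-\rho K_{g,1}$. For a heavy flavor we expand (\ref{ff}) and
integrate the logarithm by parts in $\xi$. This gives
$R_f=b\alpha^2[\rho K_{g,0}{\cal L}_h+H(t/m_h^2)]$, with
\begin{align}
H(\tau)&=-\rho K_{g,0}\,\varpi(\tau)
+\int_0^1d\xi\;\Omega_N(\xi)\,\frac{w\tau}{1+w\tau},\label{H}\\
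\Omega_N(\xi)&=K_{g,0}\frac{1-2\xi}{w}\left[\frac{3\xi^N}{N}
-\frac{6\xi^{N+1}}{N+1}+\frac{6\xi^{N+2}}{N+2}-\rho\,\xi^2(3-2\xi)\right]
+\xi^{N-1}\left[\frac{48w}{N(N-1)}-3K_{g,0}\right].\N
\end{align}
The first bracket vanishes at $\xi=0$ and $\xi=1$, so $\Omega_N$ is a
polynomial. Inserting into (\ref{match}), we obtain the contributions of
$O(a^LC_FT_F^{L-1})$ for all $L$,
\begin{align}
A_{qq,Q}^{j}&=1+C_F\Big\{K_{j,0}\fp{\alpha}+E_j(a,n)-E_j(\ba,n_f)\Big\},
\qquad j=\NS,\TR,\label{R1}\\
A_{gq,Q}&=C_F\Big\{\frac{K_{g,0}}a\fp{\alpha^2}+E_g(a,n)
-\frac\ba a\,E_g(\ba,n_f)\Big\},\label{R2}\\
A_{qq,Q}^\PS&=n_fC_F\Big\{b\fp{\alpha^2(\sigma-\rho K_{g,0}\ell)}
+E_\PS(a,n)-E_\PS(\ba,n_f)\Big\},\label{R3}\\
A_{Q_hq}^\PS&=C_F\Big\{b\fp{\alpha^2\big[\rho K_{g,0}{\cal L}_h
+H(t/m_h^2)\big]}+E_\PS(a,n)-\ba b\rho\,{\cal L}_hE_g(\ba,n_f)\Big\}.
\label{R4}
\end{align}
They are valid for any $\mu$ and any set of masses, and all integrals in them
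converge in four dimensions. In (\ref{R1}) and (\ref{R2}) the
non-logarithmic dependence on the mass ratios is contained in a single
$N$-independent function each, multiplied by the one-loop anomalous dimension.
This includes the terms with three different masses, which first occur at
four loops.

In the last step we specialize to one heavy quark and $\mu=m$, so that
$\ba=a$. With $Z=n_f\ell+\varpi$ and $\alpha=a/(1-abZ)$, the $L$-loop terms
for $L\geq2$ are
\begin{align}
A_j^{(L)}&=c_j\,C_Fb^{L-1}\Big\{K_{j,0}\fp{Z^{L-1}}
+\big[(n_f+1)^{L-1}-n_f^{L-1}\big]\frac{F_{j,L}}L\Big\},\label{L1}\\
A_{qq,Q}^{\PS,(L)}&=n_fC_Fb^{L-1}\Big\{(L-1)
\fp{Z^{L-2}(\sigma-\rho K_{g,0}\ell)}
+\big[(n_f+1)^{L-2}-n_f^{L-2}\big]X_L\Big\},\label{L2}\\
A_{Qq}^{\PS,(L)}&=C_Fb^{L-1}\Big\{(L-1)\fp{Z^{L-2}H}
+(n_f+1)^{L-2}X_L\Big\}.\label{L3}
\end{align}
Here $j=\NS,\TR,g$ labels $A_{qq,Q}^\NS$, $A_{qq,Q}^\TR$ and $A_{gq,Q}$, with
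$c_\NS=c_\TR=1$ and $c_g=L$. We thus need the constants and functions
\begin{equation}
I_{ij}=\fp{\ell^i\varpi^j},\qquad V_{ij}(\xi)=V[\ell^i\varpi^j],\qquad
V[f]=\fp{f\,\frac{w\tau}{1+w\tau}},
\end{equation}
where $\tau=t/m^2$. Clearly $I_{i0}=0$. We substitute
$\tau=4\sinh^2(\phi/2)$, $c=\coth(\phi/2)$ and $y=4/\tau=c^2-1$. Then
$d\ell=c\,d\phi$ and
\begin{equation}
\varpi=y-\frac53+(1+y)\Big(1-\frac y2\Big)\frac\phi c~.
\label{varpi}
\end{equation}

Let ${\cal T}[f](u)=\int d\ell\,e^{-u\ell}f$, continued analytically in $u$
on each half-line. Then $\fp{\ell^if}$ is $(-1)^ii!$ times the coefficient of
$u^i$ in the Laurent series of ${\cal T}[f]$, and powers of $y$ transform to
zero. From $\phi^2=2\int_0^1d\xi\,\ln(1+w\tau)/\xi$ one obtains
\begin{equation}
{\cal T}[\phi^2]={\cal T}_0
=\frac{2e^{5u/3}}{u^3}\,\frac{\Gamma^3(1+u)\Gamma(1-u)}{\Gamma(1+2u)}~.
\end{equation}
A factor $y$ shifts $u$ by one unit, and $d\phi^2/d\ell=2\phi/c$. Therefore
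\begin{equation}
{\cal T}[y^r\phi^2]={\cal T}_0\prod_{j=0}^{r-1}
\frac{-2(u+j)^2}{(2u+2j+1)(u+j+1)},\qquad
{\cal T}\Big[y^r\frac\phi c\Big]=\frac{u+r}2\,{\cal T}[y^r\phi^2]~.
\label{T}
\end{equation}
Applied to (\ref{varpi}) and its square, this yields
\begin{equation}
{\cal T}[\varpi]=\frac{3u(u+1)}{2(2u+1)(2u+3)}\,{\cal T}_0,\qquad
{\cal T}[\varpi^2]=\frac{(1-u)(4u^2+13u+6)}{(2u+1)(u+2)(u+3)}\,{\cal T}_0,
\end{equation}
and hence
\begin{gather}
I_{01}=\frac{31}{18},\qquad I_{11}=\frac{197}{81}-2\zeta_3,\qquad
I_{21}=\frac{1141}{108}-6\zeta_4,\N\\
I_{02}=4\zeta_3-\frac{359}{162},\qquad I_{12}=6\zeta_4-\frac73~.
\end{gather}

For $I_{03}$ we use $c=1+2\sum_{r\geq1}e^{-r\phi}$ and, for $j\geq1$,
$y^j=4^j\sum_r\binom{r+j-1}{2j-1}e^{-r\phi}$ and $cy^j=-(dy^j/d\phi)/j$. They
give
$c\,\varpi^3=(\phi-\frac53)^3+\sum_{i=0}^3\phi^i\sum_{r\geq1}q_i(r)e^{-r\phi}$,
where
\begin{align}
q_0&=\tfrac8{45}r^6-\tfrac{68}9r^4+\tfrac{1832}{45}r^2-\tfrac{250}{27},\N\\
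q_1&=-\tfrac8{105}r^7+\tfrac{68}{15}r^5-\tfrac{1688}{45}r^3
+\tfrac{3062}{315}r,\N\\
q_2&=\tfrac1{105}r^8-\tfrac{34}{45}r^6+\tfrac{386}{45}r^4
+\tfrac{1313}{315}r^2-10,\N\\
q_3&=-\tfrac1{2835}r^9+\tfrac{34}{945}r^7-\tfrac{14}{27}r^5
-\tfrac{4157}{2835}r^3+\tfrac{1244}{315}r~.
\end{align}
The total is regular at $\phi=0$. We may thus insert $\phi^\delta$, integrate
term by term and continue to $\delta=0$. A term $\phi^ir^d$ gives
$\Gamma(i+1+\delta)\zeta(i+1-d+\delta)$. The poles at $d=i$ cancel in the sum,
each leaving $i!\,S_1(i)$. Since $\ell\to\phi-\frac53$ for large $\phi$, the
polynomial $(\phi-\frac53)^3$ contributes $-625/324$. Altogether
\begin{equation}
I_{03}=\frac{776}{45}\zeta(-1)-\frac{272}{63}\zeta(-3)
+\frac{16}{135}\zeta(-5)+\frac{17282}{2835}+\frac{388}{105}\zeta_3
-\frac{625}{324}
=\frac{91631}{34020}+\frac{388}{105}\zeta_3~.
\end{equation}

The functions $V_{i0}$ follow from
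${\cal T}[w\tau/(1+w\tau)]=\pi e^{u\lambda}/\sin(\pi u)$, with
$\lambda=\ln w+\frac53$,
\begin{equation}
V_{00}=\lambda,\qquad V_{10}=-\frac{\lambda^2}2-\zeta_2,\qquad
V_{20}=\frac{\lambda^3}3+2\zeta_2\lambda~.
\label{V20}
\end{equation}
For the others we write $w\tau/(1+w\tau)=4w/(y+4w)$ and divide the
polynomials in $y$ by $y+4w$. The quotients are integrated with (\ref{T}),
which gives
\begin{gather*}
\fp{y^r\phi/c}=\tfrac{25}{18},\ \tfrac23,\ 0,\qquad
\fp{y^r\phi^2}=\tfrac{125}{81}+4\zeta_3,\ \tfrac{16}3,\ -\tfrac23
\qquad(r=0,1,2),\\
\fp{\ell y^r\phi/c}=-\tfrac{125}{162}-2\zeta_3,\ \tfrac{37}9\qquad(r=0,1).
\end{gather*}
The remainders require three more integrals. With $\theta=e^{-\phi}$ and
$\kappa=\xi/\bxi$, we have $\ell=\phi+2\ln(1-\theta)-\frac53$ and
\[
\frac{4w}{y+4w}=1-\frac1{1-2\xi}
\left[\frac\theta{\theta+\kappa}-\frac\theta{\theta+1/\kappa}\right],\qquad
\frac{4wc}{y+4w}=1-\frac\theta{\theta+\kappa}-\frac\theta{\theta+1/\kappa}~.
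\]
We use $\int_0^\infty d\phi\,\phi^i\theta/(\theta+\kappa)
=-i!\,\Li_{i+1}(-1/\kappa)$ together with
\[
\int_0^1d\theta\,\frac{\ln\theta\,\ln(1-\theta)}{\theta+\kappa}
=\Li_3(\xi)+2\Li_3(\bxi)+\frac12\ln^2\!\xi\,\ln\bxi-\zeta_3~.
\]
The latter holds since both sides have the same $\xi$-derivative and vanish
at $\xi=1$. One finds
\begin{gather}
V\Big[\frac\phi c\Big]=\frac{25}{18}-\frac{\Lambda_2}{1-2\xi},\qquad
V\Big[\ell\frac\phi c\Big]=-\frac{125}{162}-2\zeta_3
-\frac{\Lambda_3-\frac53\Lambda_2}{1-2\xi},\qquad
V[\phi^2]=\frac{125}{81}+2\Sigma_3,\N\\
\Lambda_2=\Li_2(-\kappa)-\Li_2(-1/\kappa),\qquad
\Sigma_3=\Li_3(-\kappa)+\Li_3(-1/\kappa),\N\\
\Lambda_3=2\Li_3(\xi)-2\Li_3(\bxi)-\tfrac13\big(\ln^3\!\xi-\ln^3\!\bxi\big)
-2\zeta_2\ln\kappa~.
\end{gather}
Collecting the terms,
\begin{align}
V_{11}={}&-\frac{125}{162}-2\zeta_3-\frac{74}9w
+\Big(\frac53+4w\Big)\Big(\frac{\lambda^2}2+\zeta_2\Big)
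-(1+2w)(1-2\xi)\Big(\Lambda_3-\frac53\Lambda_2\Big),\label{V11}\\
V_{02}={}&-\frac{250}{81}+4\zeta_3-\frac{86}9w-\frac{32}3w^2
+\Big(\frac53+4w\Big)^2\lambda
+2\Big(\frac53+4w\Big)(1+2w)(1-2\xi)\Lambda_2\N\\
&+2(1-4w)(1+2w)^2(\Sigma_3-2\zeta_3)~.\label{V02}
\end{align}
Both tend to $V_{20}$ for $w\to0$, as required by $\varpi\to\ell$ at large
$\tau$.

The 4-loop terms of $O(C_FT_F^3)$ at $\mu=m$ now follow from
(\ref{L1})--(\ref{L3}). For $j=\NS,\TR,g$, with $c_\NS=c_\TR=1$ and $c_g=4$,
they read
\begin{align}
A_j^{(4)}={}&\frac{16}{27}c_j\,C_FT_F^3\Bigg\{(3n_f^2+3n_f+1)
\Big[K_{j,4}-\frac53K_{j,3}-\frac13K_{j,2}
+\Big(2\zeta_3-\frac13\Big)K_{j,1}\Big]\N\\
&+K_{j,0}\Big[n_f^2\Big(\frac{1132}9-10\zeta_3-63\zeta_4\Big)
-n_f\big(29+10\zeta_3-81\zeta_4\big)\N\\
&\qquad\qquad+\frac{88796}{8505}+\frac{1202}{105}\zeta_3+3\zeta_4\Big]\Bigg\},
\label{F1}
\end{align}
and in the pure-singlet case
\begin{align}
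A_{qq,Q}^{\PS,(4)}={}&\frac{64}{27}n_fC_FT_F^3\Bigg\{(2n_f+1)X_4
+\sigma\Big[n_f\Big(\frac{394}{27}-12\zeta_3\Big)
-\frac{359}{54}+12\zeta_3\Big]\N\\
&-\rho K_{g,0}\Big[n_f\Big(\frac{1141}{18}-36\zeta_4\Big)
-7+18\zeta_4\Big]\Bigg\},\label{F2}\\
A_{Qq}^{\PS,(4)}={}&\frac{64}{27}C_FT_F^3\Bigg\{(n_f+1)^2X_4
+3\int_0^1d\xi\;\Omega_N(\xi)\big[n_f^2V_{20}+2n_fV_{11}+V_{02}\big]\N\\
&-\rho K_{g,0}\Big[n_f^2\Big(\frac{1141}{36}-18\zeta_4\Big)
-n_f(14-36\zeta_4)+\frac{91631}{11340}+\frac{388}{35}\zeta_3\Big]\Bigg\}.
\label{F3}
\end{align}
The logarithms for $\mu\neq m$ are contained in (\ref{R1})--(\ref{R4}).
Products of a non-singlet OME and a radiative correction to a massless Wilson
coefficient are of $O(C_F^2)$. The $C_FT_F^3$ term of the asymptotic
non-singlet heavy flavor Wilson coefficient of $F_2$ at $\mu=m$ is therefore
$A_\NS^{(4)}+C_{2}^{\NS,(4)}(n_f+1)-C_{2}^{\NS,(4)}(n_f)$, where the massless
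coefficient is known from \cite{C2}.

These results can be tested in several ways. First, momentum is conserved to
all orders and for arbitrary masses. At $N=2$ one has $\rho=1$,
$K_\PS=-K_\NS=8/(3-\ep)$, $K_{g,0}=8/3$, $\sigma=-2/3$ and
$H=-K_{g,0}\varpi+\sigma\,d\varpi/d\ell$. The integrands of the non-singlet,
gluonic and pure-singlet OMEs add up to $\sigma\,d\alpha/d\ell$, and
$\fp{d\alpha/d\ell}=a-\ba$. On the other hand, (\ref{E}) implies
$E_\NS+E_g+nE_\PS=-\sigma a$, so the remaining terms sum to $-\sigma(a-\ba)$.
Hence
\begin{equation}
A_{qq,Q}^\NS+A_{gq,Q}+A_{qq,Q}^\PS+\sum_hA_{Q_hq}^\PS=1\qquad(N=2)~.
\end{equation}

Second, one may compare with lower orders. For $L=2$, Eq.~(\ref{L1})
reproduces the constant term of $A_{gq,Q}^{(2)}$ given in \cite{Agq} at
general $N$. For $L=3$ it reproduces the coefficients of $S_1^3$ and $S_1^2$
in the $T_F^2$ part of $A_{gq,Q}^{(3)}$, as well as its $\zeta_3$ term,
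$C_FT_F^2K_{g,0}(224-128n_f)\zeta_3/9$. Eq.~(\ref{L2}) gives
\begin{equation}
A_{qq,Q}^{\PS,(3)}(N=2)=n_fC_FT_F^2
\left(-\frac{52168}{2187}+\frac{1024}{81}\zeta_3\right),
\end{equation}
which is the value of the renormalized expression in \cite{nf1}.

Third, there is a test at four loops. The derivation of (\ref{R1}) also
applies to the scalar current of a light quark, for which the OME is the
decoupling constant $\zeta_m$ of the light quark mass. The ladder integrand is
then $D/(k^2q^2)$, and the kernel is $2(3-2\ep)/[(1-\ep)(2-\ep)]$, with the
expansion coefficients $2+2^{-l}$. Inserting these into (\ref{F1}), with
$C_F=4/3$ and $T_F=1/2$, we obtain the term
\begin{equation}
\left(\frac{\alpha_s}\pi\right)^4n_f^2
\left(\frac{17671}{124416}-\frac5{864}\zeta_3-\frac7{96}\zeta_4\right)
\end{equation}
of $\zeta_m$. It agrees with the 4-loop tadpole calculation of \cite{LS}, and
so do the logarithms of this term which follow from (\ref{R1}).

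In conclusion, the $C_FT_F^{L-1}$ contributions to the unpolarized and
transversity massive OMEs with an incoming quark are now known at every loop
order, for general $N$ and for any number of masses. At four loops and for one
heavy quark, they reduce to harmonic sums, $\zeta_3$, $\zeta_4$ and the single
integral in (\ref{F3}). An extension to incoming gluons at the same order in
$1/T_F$ would require 2-loop diagrams with a dressed gluon line, which we have
not calculated.

\end{document}
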